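\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Divergent orbits and Collatz mappings with a typical multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $T_\beta$ send an odd integer $n$ to $\lceil \beta n \rceil$ and
  an even integer $n$ to $n/2$. We prove that for almost every
  sufficiently large $\beta$, the positive integers with a divergent
  orbit have density one. In particular, Mignosi's
  Conjecture~$C_\beta$ is false for almost every large $\beta$. The
  proof shows that if $n$ is large and $\beta$ is random, then the
  entire infinite sequence of parities along the orbit of $n$ is close
  in total variation to fair coin tossing.
\end{abstract}

\maketitle

\section{Introduction}

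Let $\beta > 1$ be a real number, and define a mapping of the positive
integers by
\[
T_\beta (n) = \begin{cases} \lceil \beta n \rceil & \text{if $n$ is odd,} \\
  n/2 & \text{if $n$ is even.} \end{cases}
\]
The parameter $\beta = 3/2$ gives the $3x+1$ mapping, and $\beta =
q/2$ with $q$ odd gives the $qx+1$ mapping. The family was introduced
by Mignosi \cite{mignosi}. His Conjecture~$C_\beta$ is the statement
that $T_\beta$ has finitely many cycles and that every orbit ends up
in one of them. If the parities along an orbit behave like coin
tosses, then the orbit is multiplied on average by $\sqrt{\beta/2}$ in
each step. One therefore expects that for a typical $\beta > 2$, the
statement $C_\beta$ is false and most orbits tend to infinity.

For the $3x+1$ mapping, Terras \cite{terras} and Everett
\cite{everett} justified the coin tossing model during the first
$\log_2 n$ steps of the orbit of a random integer of size $n$, and the
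same argument applies to $qx+1$. In the contracting case such finite
windows give strong results, most notably Tao's theorem \cite{tao} on
almost bounded orbits. Divergence, however, is a statement about all
times. It is conjectured that almost all orbits of the $5x+1$ mapping
diverge, see Matthews and Watts \cite{matthewswatts} and Kontorovich
and Lagarias \cite{kontorovichlagarias}, but no orbit is known to do
so.

Mignosi confirmed the predicted average increase of the iterates of
$T_\beta$ for almost all $\beta > 2$, which does not decide whether
any orbit is unbounded. Brocco \cite{brocco} disproved $C_\beta$ for
Pisot and Salem numbers; see also the summaries in
\cite{lagarias}. Divergence has also been proved for some related
systems. Kionke \cite{kionke} used invariant cones to treat Collatz
mappings on lattices of higher rank, and Vasilyev \cite{vasilyev}
treated piecewise linear mappings of the real half-line, in which no
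rounding takes place. To our knowledge, $C_\beta$ has not been
disproved on any set of parameters of positive measure.

In this paper we disprove it for almost every $\beta \geq 2^{1000}$,
and we show that for these parameters almost all orbits diverge at the
predicted rate. No attempt has been made to optimise the constant. The
method does need $\beta$ to be large, and the question remains open
for $2 < \beta < 2^{1000}$. Nor do we obtain anything for a prescribed
parameter such as $\beta = 5/2$.

\section{Statement of the Results}

We write $|\cdot|$ for Lebesgue measure, and $\mu$ for the fair coin
tossing measure on $\Sigma = \{0,1\}^{\mathbb{N}}$. The parity
sequence of $n$ is
\[
\pi_n (\beta) = \bigl( T_\beta^k (n) \bmod 2 \bigr)_{k \geq 1} \in \Sigma .
\]
A sequence is called normal if every word of length $\ell$ occurs in
it with frequency $2^{-\ell}$.

\begin{theorem} \label{the:divergence}
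  For Lebesgue almost every $\beta \geq 2^{1000}$, all but $o (X /
  \log X)$ of the positive integers $n \leq X$ have the following
  properties. The sequence $\pi_n (\beta)$ is normal,
  \[
  \lim_{k \to \infty} \bigl( T_\beta^k (n) \bigr)^{1/k} = \sqrt{\beta/2},
  \]
  and
  \[
  \limsup_{k \to \infty} \frac{\log T_\beta^k (n) - \frac{k}{2} \log
    (\beta/2)}{\sqrt{2 k \log \log k}} = \frac{\log (2 \beta)}{2}.
  \]
  In particular, the integers with divergent orbits have natural
  density one, and $C_\beta$ is false.
\end{theorem}

This will follow from the next result. It is an analogue of the
theorem of Terras and Everett, in which the starting point is fixed,
the multiplier is random, and there is no restriction on the time.

\begin{theorem} \label{the:cointossing}
  Let $Q \geq 2^{1000}$ and $I = [Q, Q+1]$. There is a constant $C =
  C(Q)$ such that
  \[
  \Bigl| \, |\{\, \beta \in I : \pi_n (\beta) \in E \,\}| - \mu (E)
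  \Bigr| \leq \frac{C}{(\log n)^3}
  \]
  for every odd $n \geq 3$ and every Borel set $E \subset \Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{the:divergence}, assuming
    Theorem~\ref{the:cointossing}]
  Let $E$ be the set of normal sequences for which the number $z_k$ of
  ones among the first $k$ letters satisfies
  \[
  \limsup_{k \to \infty} \frac{z_k - k/2}{\sqrt{2k \log \log k}} = \frac12 .
  \]
  Then $\mu (E) = 1$. Since $E$ is shift invariant, whether $\pi_n
  (\beta) \in E$ depends only on the odd part of $n$.

  Let $Y_\beta (X)$ be the number of $n \leq X$ with $\pi_n (\beta)
  \notin E$. At most $\sqrt{X} (1 + \log_2 X)$ integers $n \leq X$
  have odd part below $\sqrt{X}$. Theorem~\ref{the:cointossing}
  therefore gives $\int_I Y_\beta (X) \, \mathrm{d} \beta = O (X /
  (\log X)^3)$. Hence $\sum_i i 2^{-i} Y_\beta (2^i)$ is finite for
  almost every $\beta \in I$, and for these $\beta$ we have $Y_\beta
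  (X) = o (X / \log X)$.

  Suppose that $\pi_n (\beta) \in E$ and put $n_k = T_\beta^k (n)$. An
  odd step multiplies $n_k$ by a factor between $\beta$ and $\beta +
  1/n_k$. Half of the steps are odd, so $n_k$ grows exponentially and
  $\sum 1/n_k < \infty$. It follows that
  \[
  \log n_k = \frac{k}{2} \log (\beta/2) + \Bigl( z_k - \frac{k}{2}
  \Bigr) \log (2 \beta) + O(1),
  \]
  which gives both limits. Finally, $[2^{1000}, \infty)$ is a
  countable union of intervals $I$.
\end{proof}

\section{Example}

We expect Theorem~\ref{the:divergence} to hold for almost every $\beta
> 2$. Theorem~\ref{the:cointossing}, on the other hand, is false if
the growth is too slow, since the orbit then reads too few digits of
$\beta$.

\begin{proposition} \label{pro:example}
  Let $2 \leq Q < 3$ and let $n$ be odd. For every $\varepsilon > 0$
  there is a Borel set $E$ with $\mu (E) < \varepsilon$ such that
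  $\pi_n (\beta) \in E$ for all $\beta \in [Q, Q+1]$.
\end{proposition}

\begin{proof}
  Put $\gamma = Q + 1 < 4$ and take $\eta > 0$ with $(\gamma/2) (2
  \gamma)^{4 \eta} < 2$. Call a binary word of length $k$ balanced if,
  for all $i \leq k$, the number of ones among its first $i$ letters
  is within $\eta k$ of $i/2$. The $\mu$-measure of the balanced words
  tends to one as $k \to \infty$.

  Suppose that $\pi_n (\beta)$ begins with a balanced word of length
  $k$. Using $\lceil \beta m \rceil \leq \gamma m + 1$ we find that
  \[
  T_\beta^i (n) \leq M := (4n + k) (\gamma/2)^{k/2} (2 \gamma)^{2 \eta
    k}, \qquad 0 \leq i \leq k.
  \]
  The fractions with denominator at most $M$ cut $[Q, Q+1]$ into
  $O(M^2)$ points and open intervals, and the first $k$ iterates of
  $n$ are constant on the piece that contains $\beta$. So only $O(M^2)
  = o(2^k)$ balanced words occur. Take $k$ large, and let $E$ consist
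  of the sequences whose first $k$ letters form either one of these
  words or an unbalanced word.
\end{proof}

\section{Outline of the proof}

We follow the odd terms $n = m_0, m_1, m_2, \ldots$ of the orbit. When
$m_k$ is much larger than all earlier terms, the last binary digits of
$\lceil \beta m_k \rceil$ typically depend on digits of $\beta$ that
have not been used before. This observation is not enough. With
probability about $1/\beta$, a multiplication is followed by so many
halvings that the gain is lost, and the next steps are then
essentially determined by the past. Arbitrarily deep falls of this
kind occur, and we have to show that they occur with the right
probabilities.

We attach a symbol to each step and compare the conditional law of the
$k$th symbol with its law in the model. By Poisson summation, the
difference is a sum of exponentials $\exp (2 \pi i \theta
m_{k-1})$. Each of them is in turn a sum of exponentials in $m_{k-2}$,
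and so on. The frequencies move along the orbits of a multivalued
expanding mapping
\[
\xi \mapsto 2^{-b} (\beta \xi + j/2), \qquad j \in \mathbb{Z}.
\]
After $S$ steps, the total weight of these orbits is about $2^{12S}$
at most. If the final frequency has derivative at least $Q^{S/2}$ with
respect to $\beta$, then an integration by parts gains much more than
this.

The main work concerns the orbits for which the derivative is
small. We show that each of them has an initial segment, called flat,
which confines $\beta$ to a very small set. We stop the expansion at
this segment and estimate what remains by the total mass, which is
one. Stopping is essential, since a continued expansion could lose
more than flatness gains.

To sum over the flat segments, we show that the segments of all
parameters in a short interval are dominated by those of a single
parameter, once the weights are slightly enlarged. Passing from an
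interval of parameters to one enlarged system is a device used by
Persson \cite{persson} for piecewise expanding mappings, building on
work of Schnellmann \cite{schnellmann}. The use of derivatives of
power series to exclude parameters is the transversality method, see
Solomyak \cite{solomyak}, and Hochman \cite{hochman} and Varj\'u
\cite{varju} for zeros of higher order. We prove everything that we
need, and use no results from these papers.

Section~\ref{sec:paths} contains the estimates on the frequencies, and
Theorem~\ref{the:cointossing} is proved in Section~\ref{sec:theproof}.

\section{Some preparations: On symbols and frequencies} \label{sec:paths}

From now on $Q \geq 2^{1000}$ and $I = [Q, Q+1]$ are fixed, and
implied constants depend only on $Q$. We write $e(x) = \exp (2 \pi i
x)$ and $\hat{\varphi} (\xi) = \int \varphi (x) e(-x \xi) \,
\mathrm{d} x$.

\subsection{Symbols}

For an integer $t \geq 1$ we define $\varphi_t \colon \mathbb{R} \to
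[0,1]$ as follows. It vanishes outside $(0,1)$. On $(0,1)$ it is the
continuous function of $y = \min \{x, 1-x\}$ that equals one at $y =
2^{-t}$, vanishes for $y \leq 2^{-t-1}$ and for $y \geq 2^{1-t}$, and
is affine in between. Then $\sum_t \varphi_t = 1$ on $(0,1)$, and
\[
|\varphi_t'| \leq 2^{t+1}, \qquad \int \varphi_t \leq \tfrac32 2^{-t},
\qquad \operatorname{Var} \varphi_t' \leq 12 \cdot 2^t .
\]
The last two bounds imply that $|\hat{\varphi}_t (\xi)| \leq 2^{1-t} /
(1 + 4^{-t} \xi^2)$.

A \emph{symbol} is a pair of integers $\sigma = (b,t)$ with $b \geq 0$
and $t \geq 1$. Its \emph{cost} is $|\sigma| = b + t$. We put
\[
p (\sigma) = 2^{-b-1} \int \varphi_t, \qquad \omega_\sigma (\xi) =
\frac{2^{-|\sigma|}}{1 + 4^{-t} \xi^2}.
\]
Then $p$ is a probability distribution on the symbols, under which the
value $b$ has probability $2^{-b-1}$. Summing geometric series gives
\begin{equation} \label{eq:symbolsums}
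  \sum_\sigma 2^{-|\sigma|} = 2, \qquad \sum_\sigma p (\sigma)
  2^{|\sigma|/2} \leq 8 .
\end{equation}
We shall also use that
\begin{equation} \label{eq:slowweight}
  \omega_\sigma (\xi) \leq 2 \omega_\sigma (\xi^*) \qquad \text{if }
  |\xi - \xi^*| \leq 1 .
\end{equation}

\begin{lemma} \label{lem:poisson}
  Let $\sigma = (b,t)$ and $y, \theta \in \mathbb{R}$. Put $\xi^{(j)}
  = 2^{-b} (\theta + j/2)$. Then
  \[
  \sum_{m \text{ odd}} \varphi_t (2^b m - y) e (\theta m) = \sum_{j
    \in \mathbb{Z}} (-1)^j 2^{-b-1} \hat{\varphi}_t (-\xi^{(j)}) \, e
  (\xi^{(j)} y),
  \]
  and the $j$th term has modulus at most $\omega_\sigma
  (\xi^{(j)})$. Moreover, for $H \geq 2^t$,
  \[
  \sum_j \omega_\sigma (\xi^{(j)}) \leq 7, \qquad \sum_{j :
    |\xi^{(j)}| > H} \omega_\sigma (\xi^{(j)}) \leq \frac{5 \cdot
    2^t}{H}.
  \]
\end{lemma}

\begin{proof}
  The identity is Poisson's formula $\sum_{m \text{ odd}} g(m) =
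  \frac12 \sum_j (-1)^j \hat{g} (-j/2)$ for $g(x) = \varphi_t (2^b x -
  y) e (\theta x)$. It applies since $g$ is continuous with compact
  support and $\hat{g}$ decays quadratically.

  The numbers $z_j = 2^{-t} \xi^{(j)}$ form an arithmetic progression
  with step $h = 2^{-|\sigma|-1} \leq 1/4$, and $\omega_\sigma
  (\xi^{(j)}) = 2h / (1 + z_j^2)$. By comparison with an integral, the
  full sum is at most $2 (\pi + h) \leq 7$. The sum over $|z_j| > Z
  \geq 1$ is at most $4 (1/Z + h/Z^2) \leq 5/Z$.
\end{proof}

\subsection{Paths}

Let $\kappa$ be a large real number. All estimates in the rest of this
section are asserted for $\kappa \geq \kappa_0 (Q)$. Put
\[
L = 8 \log_2 \kappa, \qquad R = \lfloor \kappa^{1/20} \rfloor, \qquad
S = \lfloor \kappa^{1/6} \rfloor, \qquad N = \Bigl\lceil \frac{6L +
  26}{977} \Bigr\rceil,
\]
and
\[
s_\nu = 4^{N - \nu} R, \qquad \varepsilon_\nu = Q^{-0.9 s_\nu}, \qquad
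1 \leq \nu \leq N .
\]
Thus $\varepsilon_\nu = \varepsilon_{\nu+1}^4$. Since $4^N = O
(\kappa^{96/977})$ and $96/977 < 1/10$, we have
\begin{equation} \label{eq:scales}
  N = O(L), \qquad L = o(R), \qquad R \leq s_\nu \leq s_1 = o(S).
\end{equation}

A \emph{path} of length $s \geq 1$ is a sequence $u = (\tau_1, j_1,
\ldots, \tau_s, j_s)$ of symbols $\tau_r = (b_r, t_r)$ and integers
$j_r$, such that $j_1 \neq 0$ and any $\ell$ consecutive symbols have
total cost at most $8 \ell + L$. Its frequencies are the polynomials
in $\beta$ given by
\[
\xi_0 = 0, \qquad \xi_r (\beta) = 2^{-b_r} \bigl( \beta \xi_{r-1}
(\beta) + j_r / 2 \bigr).
\]
We define the phase and the weight of $u$ by
\[
\theta_u (\beta) = \beta \xi_s (\beta), \qquad W_u (\beta) =
\prod_{r=1}^s \omega_{\tau_r} (\xi_r (\beta)) \leq 1 .
\]

By \eqref{eq:symbolsums}, at most $2^{8s+L} 2^s$ sequences of $s$
symbols have total cost at most $8s + L$. Summing over $j_s, \ldots,
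j_1$ in this order with Lemma~\ref{lem:poisson}, we obtain
\begin{equation} \label{eq:totalweight}
  \sum_{u \text{ of length } s} W_u (\beta) \leq 2^{9s + L} 7^s \leq
  2^{12 s + L}
\end{equation}
for every $\beta \in I$. Let $H_s = 2^{13 s + 3L}$. Since $t_s \leq 8
+ L$, the tail estimate in Lemma~\ref{lem:poisson} gives in the same
way
\begin{equation} \label{eq:tailweight}
  \sum_{\substack{u \text{ of length } s \\ |\xi_s (\beta)| > H_s}}
  W_u (\beta) \leq 2^{12 s + L} \frac{2^{8 + L}}{H_s} = 2^{8 - s - L}.
\end{equation}

We say that $u$ is \emph{tame at} $\beta$ if $|\xi_r (\beta)| \leq
H_r$ for all $r \leq s$. If $u$ is tame at some $\beta \in I$, then
\begin{equation} \label{eq:digitbound}
  |j_r| \leq 2 (2^{8+L} + Q + 1) H_r \leq 2^{13 r + 5L}.
\end{equation}
Consequently,
\begin{equation} \label{eq:pathcount}
  \text{at most $2^{7 S^2}$ paths of length at most $S$ are tame
    somewhere in $I$.}
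\end{equation}

Put $B_r = b_1 + \cdots + b_r \leq 8r + L$, with $B_0 = 0$, and let
\[
f_u (x) = \sum_{r=1}^s c_r x^r, \qquad c_r = 2^{B_{r-1}} j_r .
\]
We denote by $f_{[r]}$ the truncation of a polynomial $f$ at degree
$r$. An induction on $r$ shows that
\begin{equation} \label{eq:xiformula}
  \xi_r (\beta) = 2^{-B_r - 1} \beta^r (f_u)_{[r]} (1/\beta).
\end{equation}
If $u$ is tame somewhere in $I$, then $f_u$ and its truncations
satisfy the assumptions of the following lemma, by
\eqref{eq:digitbound}. We write $D_\nu f = f^{(\nu)} / \nu!$.

\begin{lemma} \label{lem:polynomials}
  Let $f (x) = \sum_{r \geq 1} c_r x^r$ be a polynomial with $|c_1|
  \geq 1$ and $|c_r| \leq 2^{21 r + 6L}$. For $0 \leq x \leq 1/Q$ and
  $\nu, r \geq 1$ we have
  \begin{itemize}
    \item[i)] $|D_\nu f (x)| \leq 2^{6L + 22 \nu + 1}$,
    \item[ii)] $|D_\nu (f - f_{[r]}) (x)| \leq 2^{6L} Q^\nu (2^{22} /
      Q)^r$,
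    \item[iii)] $\max_{1 \leq \nu \leq N} |D_\nu f (x)| \geq 1/4$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Since $\binom{l}{\nu} \leq 2^l$, the term $c_l x^l$ with $l \geq
  \nu$ contributes at most $2^{6L} Q^\nu (2^{22}/Q)^l$ to $|D_\nu f
  (x)|$. Summation gives i) and ii). For iii), Taylor's formula at $x$
  gives
  \[
  c_1 = f'(0) = \sum_{\nu \geq 1} \nu D_\nu f (x) (-x)^{\nu - 1}.
  \]
  By i) and $\nu \leq 2^{\nu - 1}$, the terms with $\nu > N$
  contribute at most
  \[
  2^{6L + 23} \sum_{\nu > N} (2^{23}/Q)^{\nu - 1} \leq 2^{6L + 24 -
    977 N} \leq \tfrac14 .
  \]
  As $|c_1| \geq 1$ and $\sum_\nu \nu Q^{1 - \nu} \leq 2$, the claim
  follows.
\end{proof}

\subsection{Flat paths}

Let $1 \leq \nu < N$. A path $u$ of length $s_\nu$ is called
\emph{flat at} $\beta$ if it is tame at $\beta$ and, with $x =
1/\beta$,
\[
|D_1 f_u (x)| \leq 2 \varepsilon_\nu, \qquad |D_\nu f_u (x)| \leq 2
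\varepsilon_\nu, \qquad |D_{\nu+1} f_u (x)| \geq \varepsilon_{\nu+1} /
2 .
\]
Paths of other lengths are never flat.

\begin{lemma} \label{lem:fast}
  Suppose that a path $u$ of length $S$ is tame at $\beta \in I$, and
  that no initial segment of $u$ is flat at $\beta$. Then $|\theta_u'
  (\beta)| \geq Q^{S/2}$.
\end{lemma}

\begin{proof}
  Let $f = f_u$ and $x = 1/\beta$. We claim that $|f'(x)| >
  \varepsilon_1$. Suppose not. By Lemma~\ref{lem:polynomials}~iii),
  there is an index $l \leq N$ with $|D_l f (x)| >
  \varepsilon_l$. Write the least one as $\nu + 1$, where $1 \leq \nu
  < N$. Then
  \[
  |D_1 f(x)| \leq \varepsilon_1 \leq \varepsilon_\nu, \qquad |D_\nu f
  (x)| \leq \varepsilon_\nu, \qquad |D_{\nu+1} f(x)| >
  \varepsilon_{\nu+1}.
  \]
  By Lemma~\ref{lem:polynomials}~ii) and \eqref{eq:scales}, truncation
  at degree $s_\nu$ changes each of these three numbers by at most
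  \[
  2^{6L} Q^{N} Q^{-0.978 s_\nu} \leq \varepsilon_\nu \leq
  \varepsilon_{\nu+1}/2 .
  \]
  So the initial segment of length $s_\nu$ is flat at $\beta$, a
  contradiction.

  From \eqref{eq:xiformula} we get
  \[
  \theta_u' (\beta) = (S+1) \xi_S (\beta) - 2^{-B_S - 1} \beta^{S-1}
  f'(x).
  \]
  Hence, by \eqref{eq:scales},
  \[
  |\theta_u' (\beta)| \geq 2^{-8S - L - 1} Q^{S - 1 - 0.9 s_1} - (S+1)
  2^{13 S + 3L} \geq Q^{S/2}. \qedhere
  \]
\end{proof}

\begin{lemma} \label{lem:flat}
  Let $F_u$ be the set of $\beta \in I$ at which $u$ is flat. Then
  \[
  \sum_u \int_{F_u} W_u (\beta) \, \mathrm{d} \beta \leq N Q^{-R/10}.
  \]
\end{lemma}

\begin{proof}
  Fix $\nu < N$, put $s = s_\nu$, and let $u$ be a path of length $s$
  with $F_u \neq \emptyset$. Write $f = f_u$.

  We first estimate $|F_u|$. On $\{ 1/\beta : \beta \in F_u \}$, the
  polynomial $g = D_\nu f$ satisfies $|g| \leq 2 \varepsilon_\nu$ and
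  $|g'| \geq \varepsilon_{\nu+1}$. It takes each value at most $s$
  times, so this set has measure at most $4 s \varepsilon_\nu /
  \varepsilon_{\nu+1}$. Therefore
  \begin{equation} \label{eq:flatmeasure}
    |F_u| \leq 4 s (Q+1)^2 Q^{-0.675 s}.
  \end{equation}

  Next we move the parameter. Let $\delta = Q^{-0.55 s}$. We claim
  that if $\beta \in F_u$, $\beta^* \in I$ and $|\beta - \beta^*| \leq
  \delta$, then
  \begin{equation} \label{eq:shadow}
    |\xi_r (\beta^*) - \xi_r (\beta)| \leq 1, \qquad 1 \leq r \leq s.
  \end{equation}
  Put $x = 1/\beta$, $x^* = 1/\beta^*$ and $\Delta_r = f_{[r]} (x^*) -
  f_{[r]} (x)$. Flatness and Lemma~\ref{lem:polynomials}~ii) bound the
  first derivative of $f_{[r]}$ at $x$, and
  Lemma~\ref{lem:polynomials}~i) bounds the second derivative on $[0,
    1/Q]$. Since $|x - x^*| \leq \delta$, Taylor's formula gives
  \[
  |\Delta_r| \leq \delta \bigl( 2 \varepsilon_\nu + 2^{6L} Q
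  (2^{22}/Q)^r \bigr) + \delta^2 2^{6L + 45}.
  \]
  Using $\beta^* \leq 2Q$, $r \leq s$ and $L = o(s)$, we obtain
  \[
  (\beta^*)^r |\Delta_r| \leq 2^{s+1} Q^{-0.45 s} + 2^{6L + 23 s} Q^{1
    - 0.55 s} + 2^{s + 6L + 45} Q^{-0.1 s} \leq \tfrac12 .
  \]
  By \eqref{eq:xiformula},
  \[
  \xi_r (\beta^*) - \xi_r (\beta) = \bigl( (\beta^* / \beta)^r - 1
  \bigr) \xi_r (\beta) + 2^{-B_r - 1} (\beta^*)^r \Delta_r .
  \]
  The first term on the right has modulus at most $2 s \delta H_s \leq
  1/2$, since $u$ is tame at $\beta$. This proves \eqref{eq:shadow}.

  Choose a set $\Gamma \subset I$ of at most $2/\delta$ points such
  that every point of $I$ is within $\delta$ of $\Gamma$. By
  \eqref{eq:shadow} and \eqref{eq:slowweight},
  \[
  \sup_{\beta \in F_u} W_u (\beta) \leq 2^s \sum_{\beta^* \in \Gamma}
  W_u (\beta^*).
  \]
  We multiply by \eqref{eq:flatmeasure}, sum over $u$, and apply
  \eqref{eq:totalweight} at each $\beta^*$. The paths of length $s$
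  then contribute at most
  \[
  4 s (Q+1)^2 Q^{-0.675 s} \cdot 2^s \cdot 2 Q^{0.55 s} \cdot 2^{12 s
    + L} \leq Q^{-s/10},
  \]
  where we used that $2^{13} \leq Q^{0.013}$. Summing over $\nu$
  finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{the:cointossing}} \label{sec:theproof}

By enlarging $C$, we may assume that the odd integer $n$ is large in
terms of $Q$.

\subsection{Coding the orbit}

Let $m_0 (\beta) = n$, and define odd integers $m_i (\beta)$ and
integers $v_i (\beta) \geq 0$ by
\[
\lceil \beta m_{i-1} (\beta) \rceil = 2^{v_i (\beta)} m_i (\beta).
\]
Then $\pi_n (\beta)$ is the concatenation $0^{v_1} 1 \, 0^{v_2} 1
\cdots$.

For a word of symbols $w = \sigma_1 \ldots \sigma_k$, with $\sigma_i =
(b_i, t_i)$, we put $m_0 = n$ and
\begin{equation} \label{eq:Gdefinition}
  G_w (\beta) = \sum_{m_1, \ldots, m_k \text{ odd}} \ \prod_{i=1}^k
  \varphi_{t_i} (2^{b_i} m_i - \beta m_{i-1}).
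\end{equation}
For the empty word, $G_w = 1$. A term in \eqref{eq:Gdefinition} can be
non-zero at $\beta$ only if $m_i = m_i (\beta)$ and $b_i = v_i
(\beta)$ for all $i$. In particular, at most one term is non-zero at
each point, and only finitely many terms are non-zero somewhere in
$I$. Each term is continuous and piecewise polynomial.

Since the functions $\varphi_t$ form a partition of unity on $(0,1)$,
we have $\sum_\sigma G_{w \sigma} \leq G_w$, with equality at
irrational $\beta$. Hence
\begin{equation} \label{eq:mass}
  \sum_{w \text{ of length } k} G_w (\beta) \leq 1
\end{equation}
for all $k$ and $\beta$, and the numbers
\[
P (w) = \int_I G_w (\beta) \, \mathrm{d} \beta
\]
define a probability measure $P$ on infinite sequences of symbols. We
denote the product measure with marginals $p$ by $p$ as well.

The mapping $(b_i, t_i)_{i \geq 1} \mapsto 0^{b_1} 1 \, 0^{b_2} 1
\cdots$ sends $P$ to the law of $\pi_n (\beta)$ for $\beta$ uniform in
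$I$, and it sends $p$ to $\mu$. It is therefore enough to compare $P$
with $p$.

\subsection{Admissible words}

Let $\kappa_k = k + \log_2 n$ and $L_k = 8 \log_2 \kappa_k$. A word
$\sigma_1 \ldots \sigma_k$ is \emph{admissible} if
\[
|\sigma_i| + \cdots + |\sigma_l| \leq 8 (l - i + 1) + L_l, \qquad 1
\leq i \leq l \leq k .
\]
Let $\mathscr{A}_k$ be the set of admissible words of length $k$. We
write $w|i$ for the prefix of $w$ of length $i$. Prefixes of
admissible words are admissible.

\begin{proposition} \label{pro:mainprop}
  If $n$ is large enough in terms of $Q$, then for every $k \geq 1$,
  \[
  \sum_{w = \sigma_1 \ldots \sigma_k \in \mathscr{A}_k} \bigl| P(w) -
  P (w|k-1) \, p (\sigma_k) \bigr| \leq \kappa_k^{-4}.
  \]
\end{proposition}

We first deduce Theorem~\ref{the:cointossing}. Let
\[
\eta = \sum_{k \geq 1} \kappa_k^{-4} \leq (\log_2 n)^{-3}.
\]
By \eqref{eq:symbolsums} and Markov's inequality, a block of $\ell$
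symbols has cost larger than $8 \ell + L_l$ with $p$-probability at
most
\[
8^\ell 2^{-4 \ell - L_l/2} = 2^{-\ell} \kappa_l^{-4}.
\]
Summing over $\ell$ and $l$ gives $p (\mathscr{A}_k) \geq 1 - \eta$
for all $k$.

Put $\rho_k = \sum_{w \in \mathscr{A}_k} |P(w) - p(w)|$, so that
$\rho_0 = 0$. The triangle inequality and
Proposition~\ref{pro:mainprop} give $\rho_k \leq \rho_{k-1} +
\kappa_k^{-4}$, and so $\rho_k \leq \eta$. For any set $Y$ of words of
length $k$, it follows that
\[
p (Y) - P(Y) \leq \rho_k + 1 - p (\mathscr{A}_k) \leq 2 \eta .
\]
Applying this also to the complement of $Y$, we get $|p(Y) - P(Y)|
\leq 2 \eta$. Every Borel set can be approximated in $(P+p)$-measure
by sets that depend on finitely many symbols, so the same bound holds
for all Borel sets. This proves Theorem~\ref{the:cointossing}, given
the proposition.

\subsection{Proof of Proposition~\ref{pro:mainprop}}

Fix $k$. We use the notation of Section~\ref{sec:paths} with $\kappa =
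\kappa_k$, so that $L = L_k$. Since $\kappa \geq \log_2 n$, the
estimates of that section hold for all $k$ once $n$ is large. Let
\[
d = \min \{ k, S \}, \qquad h = k - d .
\]

\medskip

\emph{The stopping rule.} A path $u$ of length $s \leq d$ is called
\emph{bad at} $\beta$ if one of the following holds.
\begin{itemize}
  \item[a)] It is not tame at $\beta$.
  \item[b)] We have $k \geq S$, and $u$ is flat at $\beta$.
  \item[c)] We have $s = k < S$, the path is tame at $\beta$, and
    $|\theta_u' (\beta)| \leq 2^{-S^4}$.
\end{itemize}
Let $\mathscr{S} (\beta)$ be the set of paths that are bad at $\beta$
and have no proper initial segment that is bad at $\beta$. We claim
that
\begin{equation} \label{eq:stopped}
  \int_I \sum_{u \in \mathscr{S} (\beta)} W_u (\beta) \, \mathrm{d}
  \beta \leq \kappa^{-5}.
\end{equation}

If $u \in \mathscr{S} (\beta)$ has length $s$ and satisfies a), then
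$|\xi_s (\beta)| > H_s$. By \eqref{eq:tailweight}, such paths
contribute at most $2^{8-L} = 2^8 \kappa^{-8}$. By
Lemma~\ref{lem:flat}, case b) contributes at most $N Q^{-R/10}$.

In case c), $\theta_u'$ is a polynomial of degree $k-1$ whose leading
coefficient $k j_1 2^{-B_k - 1}$ has modulus at least $2^{-9S}$. So c)
is impossible if $k = 1$. If $k > 1$, it forces $\beta$ to lie within
\[
\bigl( 2^{9S - S^4} \bigr)^{1/(k-1)} \leq 2^{9 - S^3}
\]
of a complex root of $\theta_u'$. By \eqref{eq:pathcount}, this case
contributes at most $2^{7S^2} \cdot 2S \cdot 2^{9 - S^3}$. Together,
the three bounds prove \eqref{eq:stopped}.

For a path $u$ of length $d$, let $U_u$ be the set of $\beta \in I$ at
which neither $u$ nor any of its initial segments is bad. By
Lemma~\ref{lem:fast} and c),
\begin{equation} \label{eq:phasebound}
  |\theta_u'| \geq \begin{cases} Q^{S/2} & \text{if } k \geq S, \\
    2^{-S^4} & \text{if } k < S, \end{cases} \qquad \text{on } U_u .
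\end{equation}
The set $U_u$ is determined by the signs of $O(S)$ polynomials of
degree at most $S$ in $\beta$ or in $1/\beta$. It is therefore a union
of at most $S^3$ disjoint intervals, some of which may be points. By
\eqref{eq:pathcount}, it is non-empty for at most $2^{7S^2}$ paths.

\medskip

\emph{The expansion.} Let $w = \sigma_1 \ldots \sigma_k \in
\mathscr{A}_k$. We say that a path $u$ of length $s \leq d$
\emph{follows} $w$ if $\tau_r = \sigma_{k+1-r}$ for $1 \leq r \leq
s$. These symbols satisfy the cost condition in the definition of a
path, because $w$ is admissible. From now on $(b_r, t_r)$ denotes
$\tau_r$. Put
\[
a_u (\beta) = \prod_{r=1}^s (-1)^{j_r} 2^{-b_r - 1}
\hat{\varphi}_{t_r} (-\xi_r (\beta)),
\]
so that $|a_u| \leq W_u$, and put
\[
Z_{w,u} (\beta) = a_u (\beta) \, G_{w|k-s} (\beta) \, e \bigl(
\theta_u (\beta) m_{k-s} (\beta) \bigr).
\]

If $\sigma_i = (b,t)$, then \eqref{eq:Gdefinition} shows that for
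every real $\theta$,
\[
G_{w|i} (\beta) e (\theta m_i (\beta)) = G_{w|i-1} (\beta) \sum_{m
  \text{ odd}} \varphi_t (2^b m - \beta m_{i-1} (\beta)) e (\theta m).
\]
We apply Lemma~\ref{lem:poisson} to the right hand side, first with $i
= k$ and $\theta = 0$. The term $j = 0$ is $G_{w|k-1} \, p
(\sigma_k)$, so
\[
G_w - G_{w|k-1} \, p (\sigma_k) = \sum_{u} Z_{w,u},
\]
where $u$ runs over the paths of length one that follow $w$. Next we
apply the lemma with $i = k-s$ and $\theta = \theta_u (\beta)$, where
$u$ has length $s < d$. It shows that $Z_{w,u}$ is the sum of
$Z_{w,u'}$ over the extensions $u'$ of $u$ by one step that follow
$w$. All these sums converge absolutely.

For each fixed $\beta$, we continue to expand until the path is bad at
$\beta$ or has length $d$. This gives the pointwise identity
\begin{equation} \label{eq:expansion}
  G_w (\beta) - G_{w|k-1} (\beta) p (\sigma_k) = \sum_{u \in
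    \mathscr{S} (\beta)} Z_{w,u} (\beta) + \sum_{u : \beta \in U_u}
  Z_{w,u} (\beta),
\end{equation}
in which both sums are restricted to paths that follow $w$.

If a given path $u$ of length $s$ follows $w$, then $w$ is determined
by $w|k-s$. Hence \eqref{eq:mass} gives $\sum_w |Z_{w,u}| \leq W_u$,
where the sum is over the words that $u$ follows. We integrate
\eqref{eq:expansion} over $I$, take absolute values, sum over $w$, and
use \eqref{eq:stopped}. The sum in Proposition~\ref{pro:mainprop} is
then at most $\kappa^{-5} + \Theta$, where
\[
\Theta = \sum_{u \text{ of length } d} \ \sum_{w \in \mathscr{A}_h}
\biggl| \int_{U_u} a_u \, G_w \, e (\theta_u m_h) \, \mathrm{d} \beta
\biggr| .
\]

\medskip

\emph{The first $h$ steps.} Suppose that the first coordinates of the
symbols of some $w \in \mathscr{A}_h$ are $v_1 (\beta), \ldots, v_h
(\beta)$. Since $m_l (\beta) \geq Q 2^{-v_l (\beta)} m_{l-1} (\beta)$,
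admissibility gives
\begin{equation} \label{eq:growth}
  \frac{m_h (\beta)}{m_i (\beta)} \geq Q^{h-i} 2^{-8(h-i) - L} \geq
  2^{h - i - L}, \qquad 0 \leq i \leq h .
\end{equation}
In particular,
\begin{equation} \label{eq:largem}
  m_h (\beta) \geq 2^{\kappa - d - L} \geq 2^{\kappa/2} \qquad
  \text{if } w \in \mathscr{A}_h \text{ and } G_w (\beta) \neq 0 .
\end{equation}

We also claim that for irrational $\beta \in I$,
\begin{equation} \label{eq:lipschitz}
  \sum_{w \in \mathscr{A}_h} \frac{|G_w' (\beta)|}{m_h (\beta)} \leq
  2^{2L + 10}.
\end{equation}
Indeed, the functions $m_i$ and $v_i$ with $i \leq h$ are constant
near $\beta$. So only words with first coordinates $v_i (\beta)$
contribute, and if there is such a word then \eqref{eq:growth}
holds. Differentiating the $i$th factor in \eqref{eq:Gdefinition}
produces $-m_{i-1} \varphi_t'$, where $t \leq 8 + L$. At the point in
question, $\varphi_t'$ is non-zero for at most two values of $t$, and
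its modulus is at most $2^{L+9}$. Each of the other factors sums over
its index $t$ to at most one. Hence the left hand side of
\eqref{eq:lipschitz} is at most
\[
2^{L+10} \sum_{i=1}^h \frac{m_{i-1} (\beta)}{m_h (\beta)} \leq 2^{2L +
  10}.
\]

\medskip

\emph{Integration by parts.} Fix $u$ with $U_u \neq \emptyset$, let
$J$ be one of the intervals of $U_u$, and put $\psi_u = a_u /
\theta_u'$. We integrate by parts separately in each term of
\eqref{eq:Gdefinition}. In such a term $m_h$ is a constant, and the
term is continuous, so the only boundary contributions come from the
endpoints of $J$. These do not depend on $w$. Using \eqref{eq:mass},
\eqref{eq:largem} and \eqref{eq:lipschitz}, we obtain
\begin{multline} \label{eq:parts}
  \sum_{w \in \mathscr{A}_h} \biggl| \int_J a_u G_w e (\theta_u m_h)
  \, \mathrm{d} \beta \biggr| \\ \leq 2^{-\kappa/2} \Bigl( 2 \sup_J
  |\psi_u| + \sup_J |\psi_u'| \Bigr) + \chi \, 2^{2L+10} \int_J
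  |\psi_u| \, \mathrm{d} \beta .
\end{multline}
Here $\chi = 1$ if $h > 0$. If $h = 0$, then $G_w = 1$ and we may take
$\chi = 0$.

By \eqref{eq:digitbound} and \eqref{eq:xiformula}, the polynomials
$\xi_r$ and their first two derivatives are bounded by $2^{O(S)}$ on
$I$. Since $|\hat{\varphi}_t| \leq 1$ and $|\hat{\varphi}_t'| \leq 2
\pi$, the same bound holds for $a_u'$ and $\theta_u''$. Together with
\eqref{eq:phasebound}, this shows that $|\psi_u|$ and $|\psi_u'|$ are
at most $2^{3S^4}$ on $U_u$. As $S^4 \leq \kappa^{2/3}$, the first
term on the right of \eqref{eq:parts}, summed over $J$ and $u$, is at
most
\[
2^{7S^2} \cdot S^3 \cdot 3 \cdot 2^{3 S^4} \cdot 2^{-\kappa/2} \leq
2^{-\kappa/4}.
\]

The second term is present only if $k > S$. In that case $d = S$, and
\eqref{eq:phasebound} gives $|\psi_u| \leq Q^{-S/2} W_u$ on $U_u$. By
\eqref{eq:totalweight}, its sum over $J$ and $u$ is at most
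\[
2^{2L+10} \, Q^{-S/2} \, 2^{12 S + L} \leq Q^{-S/4}.
\]

The sum in Proposition~\ref{pro:mainprop} is thus at most
\[
\kappa^{-5} + 2^{-\kappa/4} + Q^{-S/4} \leq \kappa^{-4}.
\]
This proves the proposition, and with it
Theorems~\ref{the:divergence} and~\ref{the:cointossing}. \qed

\begin{thebibliography}{99}

\bibitem{brocco} S.~Brocco, \emph{A note on Mignosi's generalization
  of the $3x+1$ problem}, J. Number Theory 52 (1995), 173--178.

\bibitem{everett} C.~J.~Everett, \emph{Iteration of the
  number-theoretic function $f(2n) = n$, $f(2n+1) = 3n+2$},
  Adv. Math. 25 (1977), 42--45.

\bibitem{hochman} M.~Hochman, \emph{On self-similar sets with overlaps
  and inverse theorems for entropy}, Ann. of Math. 180 (2014),
  773--822.

\bibitem{kionke} S.~Kionke, \emph{A geometric approach to divergent
  points of higher dimensional Collatz mappings}, Monatsh. Math. 182
  (2017), 851--863.

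\bibitem{kontorovichlagarias} A.~V.~Kontorovich and J.~C.~Lagarias,
  \emph{Stochastic models for the $3x+1$ and $5x+1$ problems},
  arXiv:0910.1944.

\bibitem{lagarias} J.~C.~Lagarias, \emph{The $3x+1$ problem: An
  annotated bibliography (1963--1999)}, arXiv:math/0309224.

\bibitem{matthewswatts} K.~R.~Matthews and A.~M.~Watts, \emph{A
  generalization of Hasse's generalization of the Syracuse algorithm},
  Acta Arith. 43 (1984), 167--175.

\bibitem{mignosi} F.~Mignosi, \emph{On a generalization of the $3x+1$
  problem}, J. Number Theory 55 (1995), 28--45.

\bibitem{persson} T.~Persson, \emph{Typical points and families of
  expanding interval mappings}, arXiv:1505.07211.

\bibitem{schnellmann} D.~Schnellmann, \emph{Typical points for
  one-parameter families of piecewise expanding maps of the interval},
  Discrete Contin. Dyn. Syst. 31 (2011), 877--911.

\bibitem{solomyak} B.~Solomyak, \emph{On the random series $\sum \pm
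  \lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. 142 (1995),
  611--625.

\bibitem{tao} T.~Tao, \emph{Almost all orbits of the Collatz map
  attain almost bounded values}, Forum Math. Pi 10 (2022), e12.

\bibitem{terras} R.~Terras, \emph{A stopping time problem on the
  positive integers}, Acta Arith. 30 (1976), 241--252.

\bibitem{varju} P.~P.~Varj\'u, \emph{Diophantine property in the group
  of affine transformations of the line}, Acta Sci. Math. (Szeged) 80
  (2014), 447--458.

\bibitem{vasilyev} O.~Vasilyev, \emph{Real step maps: a Terras theorem
  and a map whose orbits almost all diverge}, arXiv:2612.13882.

\end{thebibliography}

\end{document}
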